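\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\Vert #1\right\Vert_\infty}
\DeclareMathOperator{\Deg}{Deg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stochastic completeness and non-linear uniqueness]{Stochastic completeness of graphs and uniqueness for non-linear Poisson and heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider non-linear Schr\"odinger operators $\varphi^{-1}\circ\cL+V$ on graphs. For arbitrary $V\geq0$ we show that uniqueness of bounded solutions to the Poisson equation with bounded right side is equivalent to stochastic completeness at infinity for an explicit family of linear operators, and we obtain a parabolic counterpart. This extends a theorem of Schmidt and Zimmermann to unbounded potentials and inhomogeneous equations. We then find all $\varphi$ for which stochastic completeness gives uniqueness for every right side. For odd $\varphi$ of regular growth we prove that stochastic completeness is characterized by uniqueness for $\partial_tu+\varphi^{-1}(\cL u)=0$ with all bounded initial values if and only if $\int^\infty dr/(r\varphi(r))<\infty$.
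\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold or a weighted graph is {\em stochastically complete} when its minimal heat semigroup loses no heat. If $L$ denotes the nonnegative Laplacian generating this semigroup, the requirement is
$$e^{-tL}1=1,\quad t>0.$$
It holds precisely when bounded solutions to the Poisson equation, or to the heat equation, are determined by their data. For this fact and for the many geometric criteria built on it we refer to \cite{Gri99} in the case of manifolds and to \cite{KLW21} in the case of graphs.

Three extensions of this equivalence form the background of this paper. We write $\cL$ for the formal Laplacian of a graph $b$ over a discrete measure space $(X,m)$.

{\em 1. Linear potentials:} Keller and Lenz \cite{KL12} characterized uniqueness of bounded solutions for $\cL+c/m$, where $c\geq0$, by a property of $(b,c)$ known as {\em stochastic completeness at infinity}.

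{\em 2. Liouville properties:} Let $\varphi$ be continuous and strictly increasing with $\varphi(0)=0$, and let $\inf W>0$. Following the work \cite{GIM20,GIMP23} on manifolds, Schmidt and Zimmermann \cite{SZ24} studied the operator $\varphi^{-1}\circ\cL+W$ and the property
\begin{equation}\tag{L}\label{L}
\text{every } 0\leq f\in\ell^\infty(X)\text{ with } -\cL f=\varphi(Wf)\text{ vanishes.}
\end{equation}
Their main result \cite[Theorem~5.1]{SZ24} states that stochastic completeness implies \eqref{L}, and that the converse holds for {\em bounded} $W$. For general $W$ they identify \eqref{L} with a non-linear conservation property. In potential theory, the existence of bounded nonnegative solutions to homogeneous equations of this kind has been described by Green potentials and thin sets, see \cite{GH98,BH22}.

{\em 3. Filtration equations:} Stochastic completeness is equivalent to uniqueness of bounded solutions to $\partial_tu+\cL\psi(u)=0$, for any continuous, nondecreasing and nonconstant $\psi$. This was shown in \cite{GIMP23} for manifolds and by Bianchi, Hua, Setti and Wojciechowski \cite{BHSW26} for graphs, including killing terms.

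For a linear operator a Liouville property is the same as uniqueness for all data. For $\varphi^{-1}\circ\cL+W$ one cannot subtract solutions, and \eqref{L} only compares a solution with $0$. Our goal is to find out how much of the linear theory survives. For $V\geq0$ and $\beta>0$ we study
$$\varphi^{-1}(\cL u)+(V+\beta)u=h\qquad\text{and}\qquad\partial_tu+\varphi^{-1}(\cL u)+Vu=0,$$
where $\varphi$ is taken to be surjective in the second equation.

The first main result, Theorem~\ref{thm:main}, puts no further restriction on $\varphi$ or $V$. The Poisson equation has a unique bounded solution for one, and then for every, bounded $h$ if and only if $(b,m|\varphi(\alpha V)|)$ is stochastically complete at infinity for all $\alpha\neq0$. The same condition characterizes uniqueness for the heat equation with initial values in the closure of the $\ell^\infty$-domain of the operator. A one-sided version reduces the non-linear conservation property of \cite{SZ24} to the linear one. It contains \cite[Theorem~5.1]{SZ24} and shows that the boundedness of $W$ can be dropped there exactly when $\varphi$ is bounded above, see Corollaries~\ref{coro:liouville} and~\ref{coro:bounded}.

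It is natural to expect that on stochastically complete graphs the restrictions on the data are superfluous, as they are in the linear case. This is false for both equations. By the second main result, Theorem~\ref{thm:poisson}, stochastic completeness yields uniqueness for {\em all} right sides $h$ if and only if for each $\eps>0$ there are $\theta\in\IR$ and $\delta>0$ with
$$\varphi(s+\eps)\geq\theta\varphi(s)+\delta,\quad s\in\IR.$$
For $\varphi(s)=|s|^{p-1}s$ this means $p\geq1$.

The third main result, Theorem~\ref{thm:heat}, treats $V=0$ and odd $\varphi$ of regular growth. Stochastic completeness is equivalent to uniqueness for the heat equation with {\em all} bounded initial values if and only if
$$\int_1^\infty\frac{dr}{r\varphi(r)}<\infty.$$
Thus all powers are admissible, whereas $\partial_tu+\sinh(\cL u)=0$ can have two bounded solutions with the same initial value on a stochastically complete graph. No such threshold exists for filtration equations. Although $\cL u$ formally solves a filtration equation, \cite{BHSW26} does not apply here, because $\cL u$ need not be bounded. We do not determine the corresponding criterion for irregular $\varphi$ or for $V\neq0$.

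Several of our tools are borrowed. These are the weak Omori--Yau principle \cite{PRS03,Hua11}, the doubling of variables from the theory of viscosity solutions \cite{CL83}, and smoothing estimates in the spirit of \cite{BC81}. Producing several solutions by prescribing different values at infinity is also the strategy of \cite{GIM20,GIMP23,BHSW26}.

\section{Preliminaries}

This section fixes the notation, which is that of \cite{KLW21,SZ24}, and collects the linear facts we use.

\subsection{Graphs and their Laplacians}

Let $X\neq\emptyset$ be countable and $m\colon X\to(0,\infty)$. A {\em graph} over $(X,m)$ is a symmetric $b\colon X\times X\to[0,\infty)$ that vanishes on the diagonal and satisfies $\sum_yb(x,y)<\infty$ for all $x$. Neither local finiteness nor connectedness is assumed. For $f\in\ell^\infty(X)$ we put
$$Pf(x)=\frac1{m(x)}\sum_{y\in X}b(x,y)f(y),\qquad\Deg=P1,\qquad\cL f=\Deg\cdot f-Pf.$$
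We write $f_\pm=\max\{\pm f,0\}$. The following observation on bounded functions is used throughout:
\begin{equation}\label{touch}
f_1\leq f_2\text{ and }f_1(x)=f_2(x)\quad\Longrightarrow\quad\cL f_2(x)\leq\cL f_1(x).
\end{equation}

\subsection{Stochastic completeness at infinity and maximum principles}

For brevity we call $q\colon X\to[0,\infty)$ {\em complete} if $(b,mq)$ over $(X,m)$ is stochastically complete at infinity. So the graph is stochastically complete if and only if $q=0$ is complete. We need two facts from \cite[Theorems~1 and~11]{KL12}, the first of which may be taken as a definition.
\begin{itemize}
\item $q$ is complete if and only if every $0\leq f\in\ell^\infty(X)$ with $\cL f+(1+q)f\leq0$ vanishes.
\item The function $g=(L+1)^{-1}1$ satisfies $0\leq g\leq1$ and $\cL g+g=1$. It lies below every $0\leq g'\in\ell^\infty(X)$ with $\cL g'+g'\geq1$.
\end{itemize}
The letter $g$ is reserved for this function. Part (a) of the next lemma is a form of the weak Omori--Yau principle.

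\begin{lemma}[Maximum principles]\label{lem:max}\
\begin{enumerate}[(a)]
\item $q$ is complete if and only if, for all $z\in\ell^\infty(X)$ and $\delta>0$, the inequality $\cL z\leq-\delta(1+q)$ on $\{z>0\}$ implies $z\leq0$.
\item On any graph, if $z\in\ell^\infty(X)$ and $\delta>0$ satisfy $\cL z\leq-\delta$ and $g\geq\delta$ on $\{z>0\}$, then $z\leq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\cL z\leq-\delta(1+q)$ on $\{z>0\}$ and $z^*=\sup z>0$. The function $f=(z-z^*+\min\{\delta,z^*\})_+$ is nonzero, at most $\delta$, and vanishes outside $\{z>0\}$. By \eqref{touch} we have $\cL f\leq\cL z$ on $\{f>0\}$ and $\cL f\leq0$ elsewhere. Hence $\cL f+(1+q)f\leq0$, and $q$ is not complete.

In the situation of (b) we use this construction with $q=0$. Then $g'=g-f$ is nonnegative and $\cL g'+g'\geq1$, which contradicts the minimality of $g$.

Finally, if $q$ is not complete, there is $f\geq0$ with $\sup f=1$ and $\cL f\leq-(1+q)f$. Then $z=f-1/2$ violates the implication in (a) for $\delta=1/2$.
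\end{proof}

In particular, if $q$ is complete and $1+q\leq C(1+q')$ for a constant $C$, then $q'$ is complete.

\section{Existence and comparison of bounded solutions}

Here we construct solutions between barriers and prove the comparison results behind our first main theorem.

{\bf Assumptions:}
\begin{itemize}
\item $\varphi\colon\IR\to\IR$ is strictly increasing and continuous, and $\varphi(0)=0$.
\item $V\colon X\to[0,\infty)$ and $\beta,T\in(0,\infty)$.
\end{itemize}
We let $\psi=\varphi^{-1}$, extended by $-\infty$ to the left and by $+\infty$ to the right of the range of $\varphi$. For $u\in\ell^\infty(X)$ we set
$$Au=\psi(\cL u)+Vu.$$
Thus $Au\leq a$ means $\cL u\leq\varphi(a-Vu)$, and likewise for $\geq$. Note that \eqref{touch} also holds for $A$. Passing from $u$ and $\varphi$ to $-u$ and $-\varphi(-\,\cdot)$ reverses these inequalities; we refer to this as {\em reflection}.

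\subsection{Solutions between barriers}

We consider the equations
\begin{gather}
Au+\beta u=h\quad\text{on }X,\tag{P}\label{P}\\
\partial_tu+Au=0\quad\text{on }[0,T]\times X.\tag{H}\label{H}
\end{gather}
{\em Whenever \eqref{H} is discussed, $\varphi$ is assumed to be surjective.} All solutions, subsolutions ($\leq$) and supersolutions ($\geq$) are bounded. For \eqref{H} we require that for each $x$ the function $u(\cdot,x)$ is Lipschitz and satisfies the relation almost everywhere. By dominated convergence $Au(\cdot,x)$ is then continuous, so solutions are $C^1$ in time at each vertex.

\begin{lemma}[Existence]\label{lem:existence}
Let $\underline u\leq\overline u$ be a subsolution and a supersolution to \eqref{P} or to \eqref{H}. Then there is a solution $u$ with $\underline u\leq u\leq\overline u$. In the case of \eqref{H}, any $u_0$ with $\underline u(0)\leq u_0\leq\overline u(0)$ can be prescribed as its initial value.
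\end{lemma}
\begin{proof}
Let $\underline u\leq w\leq\overline u$. For \eqref{P} let $Sw(x)$ be the unique $r\in\IR$ with
$$(1+\Deg(x))r-\varphi\bigl(h(x)-(V(x)+\beta)r\bigr)=w(x)+Pw(x).$$
For \eqref{H}, and $w$ continuous in time, let $Sw(\cdot,x)$ be the solution to
$$y'=-\psi\bigl(\Deg(x)y-Pw(t,x)\bigr)-V(x)y,\qquad y(0)=u_0(x).$$
The right side is continuous and nonincreasing in $y$. So this scalar problem has a unique solution on $[0,T]$ and obeys the comparison principle.

In both cases $S$ preserves order and $\underline u\leq Sw\leq\overline u$. Hence $S^n\underline u$ increases to a function $u\leq\overline u$. For \eqref{H} the iterates are equi-Lipschitz at each vertex. By dominated convergence, applied to the integrated equation in the case of \eqref{H}, the limit is a solution.
\end{proof}

Using constants as barriers, we see that solutions exist for all $h,u_0\in\ell^\infty(X)$.

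\subsection{Comparison principles}

The relevant condition turns out to be
\begin{equation}\tag{C}\label{C}
|\varphi(\alpha V)|\text{ is complete for every }\alpha\in\IR\setminus\{0\}.
\end{equation}
It is invariant under reflection. The next two lemmas supply the two hypotheses of Lemma~\ref{lem:max}(b).

\begin{lemma}[Superlevel sets of subsolutions]\label{lem:level}
Assume \eqref{C}. Let $K,\eps>0$ and let $u\in\ell^\infty(X)$ satisfy $Au\leq K$. Then $g$ is bounded away from $0$ on $\{u>\eps\}$.
\end{lemma}
\begin{proof}
Put $q=-\varphi(-\eps V/4)$ and $C=\varphi(K)-\varphi(-K)$. Distinguishing whether $\eps V/4\geq K$ or not, we find $\varphi(K-\eps V/2)\leq C-q$. Let $N=2\max\{\av u,C+1\}$ and $z=u-\eps/2-Ng$. On $\{z>0\}$ we have $u>\eps/2$ and $\cL g=1-g\geq1/2$, so that
$$\cL z\leq\varphi(K-\eps V/2)-N/2\leq-(1+q).$$
Lemma~\ref{lem:max}(a) gives $z\leq0$. Hence $g\geq\eps/(2N)$ on $\{u>\eps\}$.
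\end{proof}

A gap between $Au$ and $Av$ need not produce a uniform gap between $\cL u$ and $\cL v$, since $V$ may be large and $\varphi$ almost flat near infinity. A small convex correction of $u-v$ repairs this.

\begin{lemma}[Convex correction]\label{lem:convex}
Let $K,\eps>0$. For every sufficiently small $\eta>0$ there is $\delta>0$ with the following property. If $u,v\in\ell^\infty(X)$, $x\in X$ and $a,a'\in[-K,K]$ satisfy
$$u(x)\geq v(x),\qquad Au(x)\leq a,\qquad Av(x)\geq a',\qquad a'-a\geq\eps,$$
then $\cL(u-v+\eta u_++\eta v_-)(x)\leq-\delta$.
\end{lemma}
\begin{proof}
All functions are evaluated at $x$. Put $s=a-Vu$ and $s'=a'-Vv$, so that $s'\geq s+\eps$. By \eqref{touch} the quantity in question is at most
$$E=\varphi(s)-\varphi(s')+\eta1_{\{u>0\}}\varphi(s)-\eta1_{\{v<0\}}\varphi(s').$$

Case 1: $s'<-K$. Then $Vv>0$, hence $u\geq v>0$ and $E\leq\eta\varphi(-K)$.

Case 2: $s>K$. Then $Vu<0$, hence $v\leq u<0$ and $E\leq-\eta\varphi(K)$.

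Case 3: $s\leq K$ and $s'\geq-K$. Let $d>0$ be the minimum of $\varphi(r+\eps)-\varphi(r)$ over $r\in[-K-\eps,K]$. Since $[r,r+\eps]\subseteq[s,s']$ for $r=\max\{s,-K-\eps\}$, we get
$$E\leq-d+\eta(\varphi(K)-\varphi(-K)).$$
This is at most $-d/2$ for small $\eta$.
\end{proof}

\begin{proposition}[Elliptic comparison]\label{prop:elliptic}
Assume \eqref{C}. Let $u,v,a,a'\in\ell^\infty(X)$ satisfy $Au\leq a$ and $Av\geq a'$. Suppose that for each $\gamma>0$ the function $a'-a$ has a positive lower bound on $\{u-v>\gamma\}$. Then $u\leq v$.
\end{proposition}
\begin{proof}
Let $\gamma>0$ and $z=u-v+\eta u_++\eta v_--3\gamma$, where $\eta>0$ and $\eta(\av u+\av v)\leq\gamma$. On $\{z>0\}$ we have $u-v>2\gamma$, and so $u>\gamma$ or $v<-\gamma$. By Lemma~\ref{lem:level} and its reflection, $g$ is bounded away from $0$ on this set. For small $\eta$, Lemma~\ref{lem:convex} shows that $\cL z$ has a negative upper bound there. Lemma~\ref{lem:max}(b) yields $z\leq0$, and thus $u-v\leq3\gamma$.
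\end{proof}

We let $D=\{f\in\ell^\infty(X)\mid Af\in\ell^\infty(X)\}$ and write $\overline D$ for its closure in $\ell^\infty(X)$. In the next statement no bound on $\partial_tu$ or $\partial_tv$ is assumed.

\begin{proposition}[Parabolic uniqueness]\label{prop:parabolic}
Assume \eqref{C}. Two solutions $u,v$ to \eqref{H} with $u(0)=v(0)\in\overline D$ coincide.
\end{proposition}
\begin{proof}
Given $\eps>0$, choose $f\in D$ with $\av{f-u(0)}\leq\eps$ and replace $u,v$ by $u-\eps$ and $v+\eps$. Now $u$ is a subsolution, $v$ is a supersolution, both are $C^1$ in time, and $u(0)\leq f\leq v(0)$. It suffices to prove $u\leq v$.

Step 1: A priori bounds. For $k\geq0$ let
$$U_k(x)=\max\Bigl\{f(x),\max_{0\leq t\leq T}(u(t,x)-kt)\Bigr\}.$$
If $U_k(x)=f(x)$, then $AU_k(x)\leq Af(x)$ by \eqref{touch}. Otherwise the inner maximum is attained at some $t>0$, where $\partial_tu(t,x)\geq k$. Then \eqref{touch} and $V\geq0$ give $AU_k(x)\leq Au(t,x)\leq-k$.

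For $k=K_0:=\av{Af}+1$, Proposition~\ref{prop:elliptic} therefore yields $U_k\leq f$. For $k=0$, Lemma~\ref{lem:level} applies to $U_0$. Together with the reflected statements for $v$, we obtain
\begin{equation}\label{initial}
u(t,x)-v(s,x)\leq K_0(t+s),
\end{equation}
and that for each $\gamma>0$ the function $g$ is bounded away from $0$ on
$$X_\gamma=\{x\in X\mid\max_tu(t,x)>\gamma\text{ or }\min_sv(s,x)<-\gamma\}.$$

Step 2: Doubling the time variable. Fix $\gamma>0$ and put $N=K_0^2/\gamma$ and $K=2NT+\gamma$. Choose $\eta,\delta$ by Lemma~\ref{lem:convex} for the parameters $K$ and $\gamma/2$, with $\eta K\leq\gamma/2$ and $\eta(\av u+\av v)\leq\gamma$. Let $Z(x)$ be the maximum over $t,s\in[0,T]$ of
\begin{equation}\label{doubling}
(u+\eta u_+)(t,x)-(v-\eta v_-)(s,x)-N(t-s)^2-\gamma t-3\gamma.
\end{equation}
Suppose $Z(x)>0$ and let $(t,s)$ be a maximizer. Then
$$u(t,x)-v(s,x)>2\gamma+N(t-s)^2,$$
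so $x\in X_\gamma$. Moreover $t,s>0$, since otherwise \eqref{initial} would bound the left side by $K_0|t-s|\leq\gamma/4+N(t-s)^2$.

Choose $\theta,\theta'\in\{1,1+\eta\}$ with $u+\eta u_+=\theta u$ at $(t,x)$ and $v-\eta v_-=\theta'v$ at $(s,x)$. Replacing these two functions by $\theta u$ and $\theta'v$ does not increase \eqref{doubling} anywhere, so $(t,s)$ remains a maximizer. Taking left derivatives and writing $\xi=2N(t-s)$, we find
$$\theta\,\partial_tu(t,x)\geq\xi+\gamma,\qquad\theta'\,\partial_sv(s,x)\leq\xi.$$
Hence $Au(t,x)\leq a:=-(\xi+\gamma)/\theta$ and $Av(s,x)\geq a':=-\xi/\theta'$. Here $a,a'\in[-K,K]$ and $a'-a\geq\gamma-\eta K\geq\gamma/2$. Lemma~\ref{lem:convex}, applied to $u(t)$ and $v(s)$, and \eqref{touch} show $\cL Z(x)\leq-\delta$.

Now Lemma~\ref{lem:max}(b) gives $Z\leq0$. Taking $t=s$ we get $u-v\leq\gamma(T+3)$, and $\gamma$ was arbitrary.
\end{proof}

\section{Stochastic completeness at infinity and uniqueness for arbitrary potentials}

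In this section we show that \eqref{C} is also necessary for uniqueness and draw conclusions for the Liouville property \eqref{L}. Necessity rests on the following barriers.

\begin{lemma}[Barriers]\label{lem:barriers}
Let $\alpha>0$ and assume that $\varphi(\alpha V)$ is not complete. For $M\geq\alpha$ and $K>0$ there is $\zeta\in\ell^\infty(X)$ with $\inf\zeta=0$ such that for all $\ell\geq0$ the functions
$$\overline w_\ell=\min\{M,\zeta+\ell-\alpha/2\},\qquad\underline w_\ell=\max\{-M,-\zeta-\ell\}$$
satisfy $A\overline w_\ell\geq K1_{\{\overline w_\ell<M\}}$ and $A\underline w_\ell\leq-K1_{\{\underline w_\ell>-M\}}$.
\end{lemma}
\begin{proof}
Let $q=\varphi(\alpha V)$ and choose $f\geq0$ with $\sup f=1$ and $\cL f\leq-(1+q)f$. Put $\zeta=N(1-f)$ with $N\geq4M$. On $\{\zeta\leq2M\}$ we have $f\geq1/2$, and so $\cL\zeta\geq N(1+q)/2$. Since $\varphi(K+\alpha V/2)\leq\varphi(2K)+q$, for large $N$ this gives
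$$\cL\zeta\geq\varphi(K+\alpha V/2)\quad\text{and}\quad-\cL\zeta\leq\varphi(-K)\qquad\text{on }\{\zeta\leq2M\}.$$
This set contains $\{\overline w_\ell<M\}$ and $\{\underline w_\ell>-M\}$. On these two sets the claims follow from \eqref{touch}, $\overline w_\ell\geq-\alpha/2$ and $\underline w_\ell\leq0$. At the remaining points $\overline w_\ell$ has a positive maximum, respectively $\underline w_\ell$ a negative minimum, and the claims are clear.
\end{proof}

\begin{theorem}[Characterization of uniqueness]\label{thm:main}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\item For every $\alpha\neq0$ the graph $(b,m|\varphi(\alpha V)|)$ over $(X,m)$ is stochastically complete at infinity.
\item If $u,v,h\in\ell^\infty(X)$ and $Au+\beta u\leq h\leq Av+\beta v$, then $u\leq v$.
\item For every $h\in\ell^\infty(X)$ there is exactly one bounded solution to \eqref{P}.
\item For some $h\in\ell^\infty(X)$ there is at most one bounded solution to \eqref{P}.
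\end{enumerate}
If $\varphi$ is surjective, they are also equivalent to each of the following.
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item For every $u_0\in\overline D$ there is exactly one bounded solution to \eqref{H} with initial value $u_0$.
\item For some $u_0\in\ell^\infty(X)$ there is at most one bounded solution to \eqref{H} with initial value $u_0$.
\end{enumerate}
Stochastic completeness implies these assertions, and it is equivalent to them if $V$ or $\varphi$ is bounded.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): Apply Proposition~\ref{prop:elliptic} with $a=h-\beta u$ and $a'=h-\beta v$.

(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv): This is clear from Lemma~\ref{lem:existence}.

(i) $\Rightarrow$ (v) $\Rightarrow$ (vi): Use Lemma~\ref{lem:existence}, Proposition~\ref{prop:parabolic} and $0\in D$.

(iv) $\Rightarrow$ (i) and (vi) $\Rightarrow$ (i): Suppose (i) fails for some $\alpha$. By reflection we may assume $\alpha>0$, so that Lemma~\ref{lem:barriers} applies.

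For \eqref{P} take $M=\max\{\alpha,\av h/\beta\}$ and $K=2\beta M$. Then $\overline u=\overline w_0$ is a supersolution and $\underline u=\underline w_0$ is a subsolution.

For \eqref{H} take $M=\max\{\alpha,\av{u_0}\}$ and $K=2M/T$. Then $\overline u(t)=\overline w_{K(T-t)}$ is a supersolution with $\overline u(0)=M$, and $\underline u(t)=\underline w_{K(T-t)}$ is a subsolution with $\underline u(0)=-M$.

In both cases Lemma~\ref{lem:existence} provides solutions $u_1,u_2$ for the given data with $-M\leq u_1\leq\overline u$ and $\underline u\leq u_2\leq M$. At a vertex where $\zeta<\alpha/4$, and at time $T$ in the case of \eqref{H}, we have $u_1<-\alpha/4<u_2$.

The last statement follows from the observation after Lemma~\ref{lem:max}.
\end{proof}

The one-sided property \eqref{L} corresponds to one half of condition (i).

\begin{corollary}[Linearization of the Liouville property]\label{coro:liouville}
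Let $W\colon X\to(0,\infty)$ with $\inf W>0$. Then \eqref{L} holds if and only if $(b,m\varphi(\alpha W))$ is stochastically complete at infinity for every $\alpha>0$.
\end{corollary}
\begin{proof}
If $f$ is as in \eqref{L}, then $\cL(f-\alpha)\leq-\varphi(\alpha W)$ on $\{f>\alpha\}$. Since $\inf\varphi(\alpha W)>0$, completeness of $\varphi(\alpha W)$ gives $f\leq\alpha$ by Lemma~\ref{lem:max}(a). Letting $\alpha\to0$ proves sufficiency.

Conversely, put $\beta=\inf W$ and $V=W-\beta$. If $\varphi(\alpha W)$ is not complete, then neither is $\varphi(\alpha V)$. Let $M$ and $\overline w_0$ be as in the previous proof for $h=0$. By \eqref{touch} the function $\min\{\overline w_0,0\}$ is a supersolution, and it is negative somewhere. If $u$ is a solution between $-M$ and this function, then $f=-u$ violates \eqref{L}.
\end{proof}

\begin{corollary}\label{coro:bounded}
If $\inf W>0$ and $\varphi\circ W$ is bounded, then \eqref{L} is equivalent to stochastic completeness. If $\varphi$ is not bounded above, then every graph admits a $W\geq1$ for which \eqref{L} holds.
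\end{corollary}
\begin{proof}
In the first case $W$ is bounded or $\varphi$ is bounded above. So each $\varphi(\alpha W)$ with $\alpha>0$ is bounded, and it is complete if and only if $0$ is.

For the second statement note that $\Deg$ is always complete. This follows from Lemma~\ref{lem:max}(a), because $\cL z\geq-\delta\Deg$ wherever $z>\sup z-\delta$. Write $X=\{x_1,x_2,\ldots\}$ and let $W(x_j)=1+j\psi(\Deg(x_j))$. For each $\alpha>0$ we have $\varphi(\alpha W)\geq\Deg$ outside a finite set, so $\varphi(\alpha W)$ is complete.
\end{proof}

\begin{remark}
By \cite[Theorem~4.2]{SZ24}, property \eqref{L} is equivalent to each of the non-linear assertions in \cite[Theorem~5.1]{SZ24} for the given $\varphi$ and $W$. That theorem therefore follows from Corollary~\ref{coro:liouville}. The second part of Corollary~\ref{coro:bounded} removes the scaling hypothesis from \cite[Corollary~4.6]{SZ24}. The idea of freezing the argument of the nonlinearity at a constant level is also present in the criteria of \cite{BH22} for homogeneous equations.
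\end{remark}

\section{Stochastic completeness and arbitrary right sides}

We now allow unbounded $h$, while solutions remain bounded. The next theorem applies to every continuous, strictly increasing $\varphi$ with $\varphi(0)=0$.

\begin{theorem}[Admissible nonlinearities for the Poisson equation]\label{thm:poisson}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\item On every stochastically complete graph, for every $W$ with $\inf W>0$ and every $h\colon X\to\IR$, the equation $\varphi^{-1}(\cL u)+Wu=h$ has at most one bounded solution.
\item The same holds for $W=1$ and all stochastically complete graphs over $\IN_0$ whose edges are $\{n,n+1\}$, $n\in\IN_0$.
\item For each $\eps>0$ there are $\theta\in\IR$ and $\delta>0$ such that $\varphi(s+\eps)\geq\theta\varphi(s)+\delta$ for all $s\in\IR$.
\end{enumerate}
\end{theorem}
\begin{proof}
(iii) $\Rightarrow$ (i): Let $u,v$ be bounded solutions and $\gamma>0$. Choose $\theta,\delta$ for $\eps=\gamma\inf W$. On $\{u-v>\gamma\}$ we have $\psi(\cL v)\geq\psi(\cL u)+\eps$, hence both $\cL v\geq\cL u$ and $\cL v\geq\theta\cL u+\delta$. Take $\eta>0$ with $\eta\av{\theta u-v}\leq\gamma$ and let
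$$z=u-v+\eta(\theta u-v)-2\gamma.$$
Then $\cL z\leq-\eta\delta$ on $\{z>0\}$. Lemma~\ref{lem:max}(a) yields $u-v\leq3\gamma$. So $u\leq v$, and $u=v$ by symmetry.

(i) $\Rightarrow$ (ii): This is a special case.

(ii) $\Rightarrow$ (iii): Suppose (iii) fails for $\eps$ and put $d(s)=\varphi(s+\eps)-\varphi(s)$. We claim that for every $\delta>0$ there are $s>0>s'$ with
\begin{equation}\label{pair}
\frac{d(s)-\delta}{|\varphi(s)|}+\frac{d(s')-\delta}{|\varphi(s')|}<0.
\end{equation}
We may assume $\delta\leq d(0)$. If there were no such pair, some $\kappa\in\IR$ would satisfy
$$\frac{d(s')-\delta}{\varphi(s')}\leq\kappa\leq\frac{d(s)-\delta}{\varphi(s)}\quad\text{for all }s>0>s'.$$
Then $d\geq\kappa\varphi+\delta$ on $\IR$, which is the inequality in (iii) with $\theta=1+\kappa$.

Let $\eps_n=2^{-n-2}\eps$ and choose $s_{2k}>0>s_{2k+1}$ satisfying \eqref{pair} for $\delta=\eps_{2k+1}$. Define $m(n)=c_k/|\varphi(s_n)|$ for $n\in\{2k,2k+1\}$, where $c_k>0$, and
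$$M_n=\sum_{j\leq n}m(j),\qquad E_n=\sum_{j\leq n}m(j)d(s_j),\qquad F_n=\sum_{j\leq n}m(j)\varphi(s_j).$$
For odd $n$ we have $F_n=0$. By \eqref{pair} we can choose the $c_k$ inductively so large that $E_n\leq\eps_nM_n$ for odd $n$. For the edge weights $b_n=b(n,n+1)$ we take $b_n=M_n$ if $n$ is odd, and a sufficiently large number if $n$ is even. In this way
$$E_n+|F_n|\leq\eps_nb_n\quad\text{for all }n.$$
For any function $f$ on this graph we have
\begin{equation}\label{flux}
b_n(f(n)-f(n+1))=\sum_{j\leq n}m(j)\cL f(j).
\end{equation}

The graph is stochastically complete. Indeed, let $f\geq0$ satisfy $\cL f+f\leq0$ and $f(n_0)>0$. By \eqref{flux}, $f$ is nondecreasing and $f(n+1)-f(n)\geq f(n_0)(1-M_{n_0}/M_n)$ for odd $n>n_0$. Thus $f$ is unbounded.

Now define $u(0)=0$, $w(0)=\eps/2$ and
\begin{align*}
u(n+1)&=u(n)-F_n/b_n,\\
w(n+1)&=w(n)+\frac1{b_n}\sum_{j\leq n}m(j)\bigl(\varphi(s_j+w(j))-\varphi(s_j)\bigr).
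\end{align*}
Since $\sum_n\eps_n=\eps/2$, the function $u$ is bounded, and induction gives $0\leq w(n+1)-w(n)\leq\eps_n$ and $\eps/2\leq w\leq\eps$. Put $v=u-w$. By \eqref{flux} we have $\cL u(n)=\varphi(s_n)$ and $\cL v(n)=\varphi(s_n+w(n))$. Therefore $\psi(\cL u)+u=\psi(\cL v)+v$, although $u\neq v$.
\end{proof}

\begin{remark}
Assertion (iii) holds with $\theta=1$ if $\varphi^{-1}$ is uniformly continuous. For odd $\varphi$ this is also necessary, since adding the inequalities at $s$ and $-s-\eps$ gives $(1+\theta)(\varphi(s+\eps)-\varphi(s))\geq2\delta$. In general it is not: $\varphi(s)=e^s-1$ satisfies (iii) with $\theta=e^\eps$ and $\delta=e^\eps-1$.
\end{remark}

\section{Stochastic completeness and arbitrary bounded initial values}

In this section $V=0$, so that \eqref{H} reads $\partial_tu+\psi(\cL u)=0$. We ask whether $\overline D$ can be replaced by $\ell^\infty(X)$ in Theorem~\ref{thm:main}.

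\begin{definition}[Regular growth]
We say that $\varphi$ has {\em regular growth} if it is odd and surjective, $\psi$ is $C^1$ on a neighborhood of $[p_0,\infty)$ for some $p_0\geq1$, and
$$\mu(p)=\frac{p\psi'(p)}{\psi(p)}$$
satisfies one of the following conditions on $[p_0,\infty)$.
\begin{enumerate}[(R1)]
\item $\mu(p)\leq1+p^{-1/2}$.
\item $\mu(p)\geq1+p^{-1/2}$ and $\mu$ is bounded.
\item $\mu\geq2$ and $\mu$ is nondecreasing.
\end{enumerate}
\end{definition}

This covers every odd surjective $\varphi$ that agrees near $\infty$ with a logarithmico-exponential function. Indeed, $\mu(\varphi(r))=\varphi(r)/(r\varphi'(r))$ and $1+\varphi(r)^{-1/2}$ are then of the same type, so they are eventually monotone and comparable \cite{Har10}.

With $r_0=\psi(p_0)$, the substitution $r=\psi(p)$ gives
\begin{equation}\label{integral}
\int_{r_0}^\infty\frac{dr}{r\varphi(r)}=\int_{p_0}^\infty\frac{\mu(p)}{p^2}\,dp.
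\end{equation}

\subsection{Smoothing and uniqueness}

We first show that one sufficiently well-behaved solution excludes all others.

\begin{lemma}[A uniqueness criterion]\label{lem:criterion}
Let the graph be stochastically complete and let $v$ solve \eqref{H}. Suppose that for $0<\eps\leq1$ there are continuous integrable functions $\omega_\eps$ on $(0,T]$ with
$$|\psi(\cL v(t,x)\pm\eps)-\psi(\cL v(t,x))|\leq\omega_\eps(t),\quad0<t\leq T,\ x\in X,$$
and $\int_0^T\omega_\eps\to0$ as $\eps\to0$. Then $v$ is the only solution with initial value $v(0)$.
\end{lemma}
\begin{proof}
Let $u$ be a solution with $u(0)=v(0)$ and put
$$Z(x)=\max_{0\leq t\leq T}\Bigl(u(t,x)-v(t,x)-\int_0^t\omega_\eps\Bigr).$$
If $Z(x)>0$, the maximum is attained at some $t>0$. At $(t,x)$ we then have
$$\psi(\cL v)-\psi(\cL u)\geq\omega_\eps(t)\geq\psi(\cL v)-\psi(\cL v-\eps).$$
Hence $\cL Z(x)\leq\cL(u-v)(t,x)\leq-\eps$. Lemma~\ref{lem:max}(a) gives $Z\leq0$, and $\eps\to0$ yields $u\leq v$. The opposite inequality follows by reflection.
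\end{proof}

For $r\geq r_0$ we put $\nu(r)=\varphi(3r)^{-1/2}$ under (R2) and $\nu(r)=\mu(\varphi(r))/2$ under (R3). In both cases
\begin{equation}\label{nu}
\mu(\varphi(r'))-1\geq\nu(r)\quad\text{for }r_0\leq r\leq r'\leq3r.
\end{equation}
Moreover, $\psi(p)/p$ is nondecreasing on $[p_0,\infty)$. So $\varphi(r)=O(r)$, and $1/(r^2\nu(r))$ is integrable at $\infty$. Given $M>0$, we define $\rho(t)$ by
\begin{equation}\label{rho}
t=2M\int_{\rho(t)}^\infty\frac{dr}{r^2\nu(r)}
\end{equation}
for $t>0$ until $\rho$ reaches $r_0$, and by $\rho(t)=r_0$ afterwards.

\begin{lemma}[Smoothing]\label{lem:smoothing}
Assume (R2) or (R3). If $\av{u_0}\leq M$, then \eqref{H} has a solution $v$ with $v(0)=u_0$ and $|\partial_tv(t,x)|\leq3\rho(t)$ for all $0<t\leq T$ and $x\in X$.
\end{lemma}
\begin{proof}
Let $Y\subseteq X$ be finite. By Peano's theorem we can solve the equation on $Y$ for a short time, with $v(0)=u_0$ and $v(t)=u_0$ outside $Y$. For $\eps>0$ the function $v-\eps t$ cannot have a maximum larger than $M$, because at such a point $\partial_tv\geq\eps$ and $\cL v\geq0$. By this and reflection, $|v|\leq M$. So $v$ extends to $[0,T]$.

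The function $\sigma=1/\rho$ is continuous with $\sigma(0)=0$, and its left derivative satisfies $\sigma'\leq\nu(\rho)/(2M)$. Consider
$$z=\sigma\,\partial_tv+v/M.$$
We have $z\leq1$ at $t=0$ and outside $Y$. Suppose $z$ first reaches the value $2$ at $(t,x)$, where $t>0$ and $x\in Y$. Then $r=\partial_tv(t,x)$ lies in $[\rho(t),3\rho(t)]$, and $p=-\cL v(t,x)=\varphi(r)\geq p_0$. Thus we may differentiate the equation at $(t,x)$, which gives $\partial_t^2v=-\psi'(p)\cL\partial_tv$. Both $\cL z$ and the left derivative of $z$ are nonnegative at this point. Using \eqref{nu}, we arrive at the contradiction
$$0\leq\partial_tz+\psi'(p)\cL z=\sigma'r+\frac{r-p\psi'(p)}M=r\Bigl(\sigma'-\frac{\mu(p)-1}M\Bigr)<0.$$
Hence $z<2$ and $\partial_tv\leq3\rho$. Since $\psi$ is odd, the same holds for $-v$.

Finally let $Y$ exhaust $X$. As $|\partial_tv(\cdot,x)|\leq\psi(2M\Deg(x))$, a subsequence converges uniformly in time at each vertex. By dominated convergence the limit solves \eqref{H}, and it inherits the bound.
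\end{proof}

\begin{proposition}[Uniqueness]\label{prop:unique}
Let $\varphi$ have regular growth and let \eqref{integral} be finite. On a stochastically complete graph, \eqref{H} has exactly one solution for each initial value in $\ell^\infty(X)$.
\end{proposition}
\begin{proof}
Under (R1) the derivative of $\log(\psi(p)/p)$ is at most $p^{-3/2}$. Hence $\psi'=\mu\psi/p$ is bounded on $[p_0,\infty)$ and $\psi$ is uniformly continuous. So Lemma~\ref{lem:criterion} applies to any solution, with constant $\omega_\eps$.

Under (R2) or (R3) let $v$ be given by Lemma~\ref{lem:smoothing}. Then $|\cL v|\leq R:=\varphi(3\rho)$, and we put
$$\omega_\eps(t)=\max_{|p|\leq R(t)}\bigl(\psi(p+\eps)-\psi(p)\bigr).$$
Since $\psi$ is odd, these continuous functions satisfy the inequality in Lemma~\ref{lem:criterion}. They decrease to $0$ as $\eps\to0$, so it remains to show that $\omega_1$ is integrable.

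The function $(\log\psi)'(p)=\mu(p)/p$ is bounded on $[p_0,\infty)$. Under (R3) this follows from $\mu(p)/p\leq\int_p^\infty\mu(s)s^{-2}ds$. Hence there is a constant $B\geq3$ with $R+1\leq\varphi(B\rho)$. Let $\overline\mu(r)$ be the maximum of $\mu$ on $[p_0,\varphi(r)]$. Since $\psi'=\mu\psi/p$ and $\psi(p)/p$ is nondecreasing for $p\geq p_0$, we obtain
$$\omega_1\leq2r_0+\overline\mu(B\rho)\frac{B\rho}{\varphi(B\rho)}.$$
Substituting $r=\rho(t)$ according to \eqref{rho}, we are left to prove
$$J=\int_{r_0}^\infty\frac{\overline\mu(Br)}{\nu(r)\varphi(Br)}\,\frac{dr}r<\infty.$$

Under (R2), $J$ is at most a multiple of
$$\int_{r_0}^\infty\frac{dr}{r\varphi(r)^{1/2}}=\int_{p_0}^\infty\mu(p)p^{-3/2}\,dp<\infty.$$

Under (R3) we have $\overline\mu=2\nu$ and
$$\frac{\nu(Br)}{\nu(r)\varphi(Br)}=\frac1{\varphi(Br)}+\frac{\nu(Br)}{\varphi(Br)}\Bigl(\frac1{\nu(r)}-\frac1{\nu(Br)}\Bigr).$$
The first term is integrable with respect to $dr/r$ by assumption. The quotient $\nu/\varphi$ is bounded. The bracket is nonnegative, and its integral with respect to $dr/r$ telescopes and is at most $\log B$.
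\end{proof}

\subsection{Non-uniqueness on a stochastically complete antitree}

Our example is a weighted antitree (compare \cite{Woj11}) with two vertices on each level. It carries an explicit oscillating solution whose Laplacian is large for a short time. During this time $\psi'$ is so large that a perturbation can enter from infinity.

\begin{proposition}[Non-uniqueness]\label{prop:nonunique}
Let $\varphi$ have regular growth and let \eqref{integral} be infinite. There are a connected stochastically complete graph, in which each vertex has at most four neighbors, and $u_0\colon X\to\{-1,1\}$ such that for every $T>0$ equation \eqref{H} has two different solutions with initial value $u_0$.
\end{proposition}
\begin{proof}
The function $\mu$ must be unbounded, so (R3) holds and $\mu(p)\to\infty$.

Step 1: The degrees. We find an increasing sequence $\lambda_n\geq16p_0$, tending to $\infty$, such that the numbers $\mu_n=\mu(\lambda_n/8)$ satisfy $\mu_n\geq8$ and
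\begin{equation}\label{lambda}
\lambda_{n+1}\geq\Bigl(1+\frac8{\mu_n}\Bigr)\lambda_n,\qquad\sum_n\frac1{\lambda_n}=\infty,\qquad\sum_n\frac1{\mu_n^2}<\infty.
\end{equation}
Start with a large $a_0$ and let $a_{k+1}=(1+8/\mu(a_k/8))a_k$. Then $a_{k+1}\leq2a_k$ and $a_k\to\infty$. From
$$\int_{a_k}^{a_{k+1}}\frac{\mu(p/16)}{p^2}\,dp\leq\frac8{a_k}$$
we get $\sum1/a_k=\infty$. On the other hand,
$$\sum_k\frac8{\mu(a_k/8)\,a_k^{1/2}}=\sum_k\frac{a_{k+1}-a_k}{a_k^{3/2}}<\infty.$$
So $1/a_k$ is summable over those $k$ with $\mu(a_k/8)<a_k^{1/2}$, and $\mu(a_k/8)^{-2}$ is summable over the remaining $k$. We let $(\lambda_n)_{n\geq0}$ enumerate the remaining $a_k$. Since $\mu$ is nondecreasing, we also have
\begin{equation}\label{growth}
\psi(p')\geq(p'/p)^{\mu_n}\psi(p)\quad\text{for }\lambda_n/8\leq p\leq p'.
\end{equation}

Step 2: The graph. Let $X=\IN_0\times\{-1,1\}$. Put $b_{-1}=0$, $b_0=1$ and $b_n=\mu_n^2b_{n-1}$ for $n\geq1$. Join $(n,i)$ to both vertices $(n+1,\pm1)$ with weight $b_n$, and let $m(n,i)=2(b_{n-1}+b_n)/\lambda_n$. Then $\Deg(n,i)=\lambda_n$. For a function of the form $w(n,i)=w_n$ we have
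\begin{equation}\label{radial}
-\cL w(n,i)=\lambda_n\bigl(w_{n+1}-w_n+\pi_n(w_{n-1}-w_{n+1})\bigr),
\end{equation}
where $\pi_n=b_{n-1}/(b_{n-1}+b_n)\leq\mu_n^{-2}$ and $\pi_0=0$.

In particular, $\chi(n,i)=\sum_{j<n}1/\lambda_j$ tends to $\infty$ and satisfies $\cL\chi\geq-1$. Suppose $z$ is bounded and $\cL z\leq-\delta<0$ on $\{z>0\}\neq\emptyset$. For small $\eta\in(0,\delta)$ the function $z-\eta\chi$ attains a positive maximum, at which its Laplacian is at most $\eta-\delta<0$. This is impossible, so the graph is stochastically complete by Lemma~\ref{lem:max}(a).

Step 3: The first solution. Let $G_n$ solve $G_n'=-\psi(\lambda_nG_n)$ with $G_n(0)=1$. It is nonnegative and nonincreasing. The function $v(t,(n,i))=iG_n(t)$ satisfies $Pv=0$, so it solves \eqref{H} with $u_0(n,i)=i$. We put $y_n=(G_n-1/4)_+$ and claim that
\begin{equation}\label{order}
y_{n+1}(t)\leq(y_n(t)-1/\mu_n)_+\quad\text{whenever }G_n(t)\leq1/2.
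\end{equation}

For $p>0$ let $\Theta(p)=\int_p^\infty ds/\psi(s)$, which is finite by \eqref{growth}. As long as $G_n(t)>0$, we have
\begin{equation}\label{theta}
\Theta(\lambda_nG_n(t))=\Theta(\lambda_n)+\lambda_nt.
\end{equation}
Suppose first that $1/4\leq G_n(t)\leq1/2$. By \eqref{growth} we have $\Theta(\lambda_n/2)\geq2^{\mu_n-1}\Theta(\lambda_n)$. Hence $\lambda_nt\geq(2^{\mu_n-1}-1)\Theta(\lambda_n)\geq\mu_n\Theta(\lambda_n)$, and \eqref{lambda} gives
$$\lambda_{n+1}t\geq\lambda_nt+\Theta(\lambda_n)=\Theta(\lambda_nG_n(t)).$$
By \eqref{theta} for $n+1$ this forces $\lambda_{n+1}G_{n+1}(t)\leq\lambda_nG_n(t)$, an inequality that also holds if $G_{n+1}(t)=0$. Consequently,
$$G_n(t)-G_{n+1}(t)\geq\frac14\cdot\frac8{\mu_n+8}\geq\frac1{\mu_n},$$
which implies \eqref{order}. In particular, $G_{n+1}<1/4$ at the time when $G_n=1/4$. At later times $y_{n+1}=0$, so \eqref{order} holds then as well.

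Step 4: The second solution. Let $\tau_n=2\sum_{j\geq n}\mu_j^{-2}$ and
$$w(t,(n,i))=w_n(t)=\Bigl(\frac1{16}-\tau_n-y_n(t)^2\Bigr)_+.$$
Then $0\leq w\leq1/16$ and $w(0)=0$. We show that $v+w$ is a subsolution. Fix $n$ and a time $t>0$ at which $w_n$ is differentiable. Write $p=\lambda_nG_n(t)$ and $d=-\cL w(t,(n,i))$. The inequalities required at $(n,1)$ and $(n,-1)$ are
\begin{equation}\label{goal}
w_n'\leq\psi(p)-\psi(p-d)\qquad\text{and}\qquad w_n'\leq\psi(p+d)-\psi(p).
\end{equation}
If $w_n(t)=0$, then $w_n'(t)=0$ and $d\geq0$, so they hold.

If $w_n(t)>0$, then $\xi=4y_n(t)<1$ and $G_n(t)<1/2$. By \eqref{order},
$$w_{n+1}-w_n\geq\frac2{\mu_n^2}+y_n^2-\Bigl(y_n-\frac1{\mu_n}\Bigr)^2=\frac{2y_n}{\mu_n}+\frac1{\mu_n^2}.$$
Hence \eqref{radial} gives $d\geq2\lambda_ny_n/\mu_n\geq\xi p/\mu_n$, while $w_n'=\xi\psi(p)/2$. This settles the case $\xi=0$. For $\xi>0$ we have $p>\lambda_n/4$, and \eqref{growth} yields
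\begin{align*}
\psi(p-d)&\leq(1-\xi/\mu_n)^{\mu_n}\psi(p)\leq e^{-\xi}\psi(p)\leq(1-\xi/2)\psi(p),\\
\psi(p+d)&\geq(1+\xi/\mu_n)^{\mu_n}\psi(p)\geq(1+\xi)\psi(p).
\end{align*}
Thus \eqref{goal} holds in all cases.

By Lemma~\ref{lem:existence} there is a solution $u$ with $u(0)=u_0$ and $v+w\leq u\leq2$. For large $n$ we have $\tau_n<1/16$ and $\lambda_nT\geq\Theta(\lambda_n/4)$. Then $y_n(T)=0$ by \eqref{theta}, so $w_n(T)>0$ and $u\neq v$.
\end{proof}

\subsection{The integral test}

Combining the two propositions gives the last main result.

\begin{theorem}[Admissible nonlinearities for the heat equation]\label{thm:heat}
Let $\varphi$ have regular growth and let $T>0$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item A graph is stochastically complete if and only if for every $u_0\in\ell^\infty(X)$ the problem
$$\partial_tu+\varphi^{-1}(\cL u)=0\text{ on }[0,T]\times X,\qquad u(0)=u_0,$$
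has exactly one bounded solution.
\item Bounded solutions to this problem are unique for all $u_0\colon X\to\{-1,1\}$ on all stochastically complete graphs in which each vertex has at most four neighbors.
\item $\displaystyle\int_1^\infty\frac{dr}{r\varphi(r)}<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): This is a special case.

(ii) $\Rightarrow$ (iii): This follows from Proposition~\ref{prop:nonunique}.

(iii) $\Rightarrow$ (i): Stochastic completeness implies existence and uniqueness by Proposition~\ref{prop:unique}. The converse is part of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The assertions hold for $\varphi(r)=|r|^{p-1}r$ with any $p>0$. For $\varphi(r)=\operatorname{sgn}(r)(\log(1+|r|))^p$ they hold exactly when $p>1$, and they fail for $\varphi=\operatorname{arsinh}$. In particular, $\overline D$ cannot be replaced by $\ell^\infty(X)$ in Theorem~\ref{thm:main}(v), even for $V=0$ and real analytic $\varphi$.
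\end{remark}

\end{document}
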